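# Oleinik's 1/t law for n×n hyperbolic systems of balance laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study small BV solutions of non-resonant $n\times n$ balance laws whose source is merely integrable in $x$. We prove an Oleinik estimate with sharp leading constant and an error term given explicitly by the data. If the initial waves and the source have a finite first moment, the positive waves in any Borel set $J$ are at most $(|J|+\mathrm{const})/t$. We also prove a pointwise Oleinik inequality. For genuinely nonlinear systems these estimates give optimal rates of convergence to stationary solutions, in $L^\infty$ and in total variation, without compact support. A companion estimate for negative waves gives SBV regularity.

## 1. Setting and known results

Consider
$$u_t+f(u)_x=g(x,u),\qquad u(0,\cdot)=u_0. \tag{1}$$
The flux $f$ is smooth near $0\in\mathbb R^n$, and $Df$ has eigenvalues $\lambda_1<\dots<\lambda_n$. Each field is genuinely nonlinear (GN) or linearly degenerate. We normalize the eigenvectors by $l_j\cdot r_k=\delta_{jk}$, with $\nabla\lambda_k\cdot r_k=1$ for GN fields and $|r_k|=1$ otherwise. The system is non-resonant: $p$ eigenvalues are negative and $n-p$ are positive. For $g=0$ this can be arranged by a change of frame.

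The source is measurable in $x$ and $C^2$ in $u$, with $|g|,|D_ug|\le\omega(x)$ and $\omega\in L^1$. We assume either that $\omega$ and $\|g(x,\cdot)\|_{C^2}$ are bounded, as in [AGG, GG], or that $\|g(x,\cdot)\|_{C^2}$ is integrable, as in [GMS]. Put
$$\delta=\mathrm{TV}(u_0)+\|\omega\|_{L^1},$$
and assume $\|u_0\|_\infty+\delta\le\delta_0$, with $\delta_0$ small. Then $u(t)=P_tu_0$ denotes the entropy solution constructed in [AGG, GMS]. The constants $\delta_0,c,C$ depend only on $f$ and the stated bounds on $g$.

For a BV function $v$, the classical measure $\mu^k$ of $k$-waves equals $l_k(v)\cdot Dv$ away from jumps. Its mass at a jump is the size of the $k$-wave in the homogeneous Riemann problem there. Let $V,Q$ be the associated Glimm functionals. For a GN field $i$, the main theorem of Goatin and Gosse [GG] states that
$$\mu_t^{i+}(J)\le C\Big(\frac{|J|}{t-s}+Q(s)-Q(t)+V(u_0)\|\omega\|_{L^1}\Big). \tag{2}$$

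The best related results known to me are the following.

* For $g=0$, (2) is due to Bressan and Colombo [BC]. Bressan and Yang [BY] sharpened it by comparison with Burgers' equation with an impulsive source. Their theorem gives
$$\mu_t^{i+}(J)\le \frac{|J|}{t}+\frac Ct\int_0^t\big[Q(\tau)-Q(t)\big]\,d\tau. \tag{3}$$
The error depends on the unknown solution. It is of order $(\log t)/t$ even for a triangular wave of Burgers' equation, where $Q(t)\sim1/t$. Christoforou and Trivisa [CT] treated dissipative sources.
* Bianchini and Caravenna [BiC] estimated the non-atomic negative waves and proved SBV regularity for $g=0$. Ancona, Caravenna and Marson [ACM] extended the positive and negative wave estimates to balance laws, on bounded time intervals and for sources Lipschitz in $x$.
* For $g=0$ and all fields GN, Liu [L1] proved $t^{-1/2}$ decay of the total variation for compactly supported data. For $L^1$ data, $t^{-1/2}$ decay in $L^\infty$ is known when $n\le2$ [D, Chapters 11–12]. For general $n$, I know only of Temple's logarithmic rate [T], extended to $n\times n$ systems through Young's sup-norm stability theorem [Y].

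As printed, (2) needs a correction. Take $n=1$, $f=u+u^2/2$, $u_0=0$, and a small, nonzero, compactly supported $g=g(x)\ge0$. Let $J$ be a bounded interval containing its support. For large $t$, the solution equals the increasing steady state $f^{-1}(\int_{-\infty}^xg)$ on $J$. Yet (2) with $s=0$ would give $\mu_t^{1+}(J)\le C|J|/t$.

We therefore measure waves relative to steady states, as in Liu [L2]:
$$\nu^k[v]=\mu^k-\frac{l_k(v)\cdot g(x,v)}{\lambda_k(v)}\,dx,\qquad |\nu|=\sum_{k=1}^n|\nu^k|. \tag{4}$$
Write $\nu_t^k=\nu^k[u(t)]$. We have $\nu^k=\mu^k$ if $g=0$, and in general $\mu^{k+}(J)\le\nu^{k+}(J)+C\int_J\omega$.

## 2. New results

Introduce the extra index $p+\frac12$, with $\nu^{p+1/2}=\omega\,dx$. Set $\mathbf V(v)=|\nu|(\mathbb R)$ and
$$\mathbf Q(v)=\sum_{j>k}(|\nu^j|\otimes|\nu^k|)\{x<y\}+\sum_{k\ \mathrm{GN}}(\nu^{k-}\otimes|\nu^k|)\{x\ne y\}, \tag{5}$$
where the first sum includes the extra index. Also set
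$$\mathbf M_T(v)=\iint\min\{T,|x-y|\}\,d|\nu|(x)\,d(|\nu|+\omega)(y),\qquad \mathfrak m=\int|x|\,d(|\nu_0|+\omega).$$

**Theorem 1 (positive waves).** Let the $i$-th field be GN. The function $t\mapsto\mathbf Q(u(t))$ is nonincreasing. For $0\le s<t$ and every Borel set $J$,
$$\nu_t^{i+}(J)\le\frac{|J|}{t-s}+C\big[\mathbf Q(u(s))-\mathbf Q(u(t))\big], \tag{6}$$
$$\nu_t^{i+}(J)\le\frac{|J|+C\,\mathbf M_{t-s}(u(s))}{t-s}. \tag{7}$$
In particular, if $\mathfrak m<\infty$, then
$$\boxed{\ \nu_t^{i+}(J)\le\frac{|J|+C\delta\,\mathfrak m}{t}\quad\text{for all }t>0.\ } \tag{8}$$

Even when $\mathfrak m=\infty$, the error $\mathbf M_t(u_0)/t$ tends to zero as $t\to\infty$, by dominated convergence.

Let $U$ be any stationary solution, $f(U)'=g(x,U)$, with $\|U\|_\infty\le\delta_0$. Put $w_i=l_i(U)\cdot(u-U)$.

**Theorem 2 (pointwise inequality).** For $0\le s<t$,
$$\|u(t)-U\|_\infty\le C\|u(s)-U\|_\infty. \tag{9}$$
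If the $i$-th field is GN, then for almost all $x<y$,
$$w_i(t,y)-w_i(t,x)\le\frac{y-x}{t-s}+C\delta\,\|u(s)-U\|_\infty. \tag{10}$$

**Theorem 3 (decay rates).** Let all fields be GN. For $1\le q<\infty$ and $t>0$,
$$\|u(t)-U\|_\infty\le C\big(\|u_0-U\|_{L^q}^q/t\big)^{1/(q+1)}. \tag{11}$$
If $\mathfrak m<\infty$ and $u_0-U\to0$ at $\pm\infty$, then
$$\mathrm{TV}(u(t)-U)\le C\sqrt{\mathfrak m/t}. \tag{12}$$

**Theorem 4 (negative waves).** Let the $i$-th field be GN. There is a nonincreasing function $F:[0,\infty)\to[0,C\delta]$ such that the non-atomic part of $\nu_s^{i-}$ satisfies
$$(\nu_s^{i-})_{\rm cont}(J)\le\frac{|J|}{t-s}+F(s)-F(t) \tag{13}$$
for $0\le s<t$ and all Borel sets $J$. Consequently $\nu_t^i$ has no Cantor part, except at countably many times.

**What is new.** Estimate (6) implies (2) for the corrected measures. Indeed, the source terms in (5) lie between $0$ and $\mathbf V\|\omega\|_{L^1}$, and Section 6 shows that $\mathbf V(u(s))\le C\mathbf V(u_0)$. It improves (2) by having leading constant $1$ and no persistent additive error.

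To my knowledge, (7), (8) and (10)–(12) are new even for $g=0$ when $n\ge3$. Estimates (6), (9) and (13) extend known homogeneous results to sources with no regularity in $x$. We do not treat resonant sources, nor the dependence on the initial wave distribution that is part of the comparison in [BY].

**Sharpness.** For $g=0$, a centered rarefaction gives equality in (6)–(8) with $s=0$. Triangular waves of Burgers' equation show that the exponents in (11) and (12) are optimal.

The error in (7) and (8) is also attained up to a constant. Consider
$$a_t+a_x=0,\qquad v_t+(2v+v^2/2+ab)_x=0,\qquad b_t+3b_x=0.$$
Let $(a,v,b)$ initially equal $(0,0,0)$, $(0,0,\beta)$ and $(-\beta,v_r,\beta)$ on $x<0$, $0<x<d$ and $x>d$ respectively, where $v_r+v_r^2/2=\beta^2$. The two contacts meet at time $d/2$ and create a 2-rarefaction of size $\sigma\sim2\beta^2$. For $t>d/2$, its fan $J$ satisfies $t\nu_t^{2+}(J)-|J|=\sigma d/2$. This is comparable to both $\mathbf M_t(u_0)$ and $\delta\mathfrak m$.

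**Method.** We first bound the positive part of $t\nu^i_t-dx$ by the first time moment of the interactions. Interactions within one family are counted cubically, as in [L1]. We then bound this moment by applying Glimm's argument to the quantities $\sigma(x-t\dot x)$, which are the front shifts generated by dilations. Weighting by the amount of approaching waves is an idea from $L^1$ stability theory [BLY].

## 3. Front tracking

We use the construction in [AGG] and [GMS, Sections 3–4], which is based on [B, Chapter 7]. An $(\varepsilon,h)$-approximate solution is piecewise constant, with finitely many fronts $x_\alpha(\tau)$. Brackets denote right limit minus left limit. We give each front a class $k_\alpha$, a size $\sigma_\alpha$ and a nominal speed $\Lambda_\alpha$.

* A *physical front* of family $k$ has class $k$. Its size is $[\lambda_k]$ for a GN field, and signed arclength otherwise. Its nominal speed is the Rankine–Hugoniot speed for a shock or contact, and $\lambda_k(u^-)+\sigma/2$ for a rarefaction front.
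* A *zero-wave* sits at each point $jh$ with $|jh|<1/\varepsilon$. It has class $p+\frac12$, speed $0$ and size $\sigma=\int_{jh}^{(j+1)h}\omega$. Its states satisfy
$$u^+=\Phi_j(u^-):=f^{-1}\Big(f(u^-)+\int_{jh}^{(j+1)h}g(x,u^-)\,dx\Big),\qquad\|\Phi_j-\mathrm{Id}\|_{C^1}\le C\sigma.$$
* A *non-physical front* has class $n+1$, size $|[u]|$ and a fixed speed $\hat\lambda>\sup|\lambda_k|$.

Fronts other than zero-waves are called *moving*. We use the following facts from those references.

**(F1)** The total strength $\sum|\sigma_\alpha|$ is at most $C\delta$. Each rarefaction front has size at most $\varepsilon$, and the non-physical fronts have total strength at most $\varepsilon$. Also $|\dot x_\alpha-\Lambda_\alpha|\le2\varepsilon$. By smallness, the speeds of the different classes lie in intervals ordered by class and separated by some $c>0$. The $k$-th interval contains the range of $\lambda_k$.

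**(F2)** There are finitely many interactions, at distinct times, each with two incoming fronts $\sigma,\sigma'$. The outgoing fronts are ordered by class. Each class has at most one outgoing front, except that a class with no incoming front may emit a fan of rarefaction fronts. Define
$$I=\begin{cases}|\sigma\sigma'|&\text{for different classes},\\ |\sigma\sigma'|(|\sigma|+|\sigma'|)&\text{for one GN family, with at least one shock},\\0&\text{otherwise}.\end{cases}$$
Then, within each class,
$$\sum_{\rm out}\sigma_\alpha=\sum_{\rm in}\sigma_\alpha+O(I). \tag{14}$$

**(F3)** As $\varepsilon\to0$, approximate solutions converge to trajectories of a semigroup $P^h$. Along a sequence $h_m\to0$, $P^{h_m}\to P$. Trajectories are $L^1$-Lipschitz in time, and both $P^h$ and $P$ satisfy
$$\int_{a+\hat\lambda t}^{b-\hat\lambda t}|P_tv-P_tv'|\le C\int_a^b|v-v'|.$$

The last estimate extends $P$ from integrable data to all small BV data, by truncation at infinity. A diagonal argument gives the following. If piecewise constant data $v_m$ tend to $u_0$ in $L^1_{\rm loc}$ and $\varepsilon_m\to0$ fast enough, their $(\varepsilon_m,h_m)$-approximate solutions satisfy $u_m(t)\to u(t)$ in $L^1_{\rm loc}$ for every $t$.

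A *configuration* is an approximate solution at one time, together with its ordered list of fronts. At time $0$ we use the outgoing fronts, and at an interaction time the incoming ones. For a configuration put
$$\nu^k=\sum_{k_\alpha=k}\sigma_\alpha\delta_{x_\alpha},\qquad V_k=\sum_{k_\alpha=k}|\sigma_\alpha|,\qquad M_T=\sum_{\alpha\ \rm moving}\ \sum_\beta|\sigma_\alpha\sigma_\beta|\min\{T,|x_\alpha-x_\beta|\}.$$
Define $Q$ by (5), using all classes and the order of the fronts. The pairs counted in $Q$ are called *approaching*.

By (14), the positive and negative strengths of each class increase by at most $CI$ at an interaction. This gives Glimm's estimates
$$\Delta Q\le-I/2,\qquad\sum I\le C\delta^2,\qquad\sum\sum_k|\Delta V_k|\le C\delta. \tag{15}$$
Here and below, sums without an index run over interactions.

**Lemma 5.** At every interaction, within each class,
$$\sum_{\rm out}\sigma_\alpha\Lambda_\alpha=\sum_{\rm in}\sigma_\alpha\Lambda_\alpha+O(I).$$
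Moreover $I\le C|\sigma\sigma'|(|\Lambda-\Lambda'|+\varepsilon)$.

*Proof.* For a class with no incoming front, the first claim follows from (14).

Suppose the incoming classes differ. The states adjacent to the front $\sigma$ change by $O(|\sigma'|)$, and so does its nominal speed. The same holds with the two fronts exchanged. Together with (14) and $|\Lambda-\Lambda'|\ge c$, this proves both claims. Contacts of one family have equal nominal speeds and additive sizes, so that case is trivial.

For a GN family, a front with left state $u$ satisfies
$$\sigma\Lambda=H(u,\sigma):=\sigma\lambda_k(u)+\sigma^2/2+R(u,\sigma).$$
Here $R=0$ for $\sigma\ge0$, and $R$ is $\sigma^3$ times a smooth function for $\sigma\le0$. Thus $|R_{\sigma\sigma}|\le C|\sigma|$ and $|D_uR|\le C|\sigma|^3$. The state $u'$ between the two incoming fronts has $\lambda_k(u')=\lambda_k(u)+\sigma$. Hence
$$H(u,\sigma+\sigma')-H(u,\sigma)-H(u',\sigma')=R(u,\sigma+\sigma')-R(u,\sigma)-R(u',\sigma')=O(I).$$
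The outgoing front has left state $u+O(I)$ and size $\sigma+\sigma'+O(I)$. This proves the first claim.

Finally, $\Lambda-\Lambda'=-(\sigma+\sigma')/2+O(\sigma^2+\sigma'^2)$ and $\sigma,\sigma'\le\varepsilon$. Therefore $|\sigma|+|\sigma'|\le C(|\Lambda-\Lambda'|+\varepsilon)$. ∎

The next two lemmas adapt the semicontinuity arguments of [B, Chapter 10] to the measures (4).

**Lemma 6.** Let $v$ be a small BV function. There are piecewise constant data $v_m\to v$ in $L^1_{\rm loc}$ whose initial configurations, for any $\varepsilon_m<1/m$, satisfy $\nu_m^k\rightharpoonup\nu^k[v]$ and
$$\limsup Q(v_m)\le\mathbf Q(v),\qquad\limsup M_T(v_m)\le\mathbf M_T(v),\qquad \limsup\sum_{k=1}^nV_k(v_m)\le\mathbf V(v).$$
Also $\limsup\sum_\alpha|\sigma_\alpha x_\alpha|\le C\int|x|\,d(|\nu|+\omega)$.

*Proof.* Write $h=h_m$, $J_j=[jh,(j+1)h)$ and $\varpi=|Dv|+\omega\,dx$. Let $v_m$ jump from $v(jh-)$ to $v((j+1)h-)$ at each $jh$ with $|jh|\le m$, and nowhere else. Let $\sigma_{k,j}$ be the total size of the $k$-fronts issuing from $jh$. Then $|\sigma_{k,j}|\le C\varpi(J_j)$. This gives the last assertion, since $\varpi\le C(|\nu|+\omega\,dx)$.

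For $|jh|\le m$, Taylor expansion gives
$$|\sigma_{k,j}-\nu^k(J_j)|\le C\varpi(J_j)^2.$$
Lipschitz continuity of the Riemann solver also bounds this difference by $C\varpi(J_j\setminus\{x\})$, for any $x\in J_j$. Use the second bound on the cells containing one of the finitely many atoms of $\varpi$ above a given threshold, and the first bound on the other cells. Letting $m\to\infty$, and then the threshold tend to zero, gives
$$\sum_j|\sigma_{k,j}-\nu^k(J_j)|\to0.$$
The remaining assertions follow from three observations: $(\nu^k(J_j))^\pm\le\nu^{k\pm}(J_j)$; fronts issuing from one point do not approach each other; and the kernel of $M_T$ is bounded and Lipschitz. ∎

**Lemma 7.** Let $v_m$ be configurations with $\varepsilon_m,h_m\to0$ and total strength at most $C\delta$. Suppose $v_m\to v$ in $L^1_{\rm loc}$. Pass to a subsequence such that $\nu_m^k\rightharpoonup\bar\nu^k$ and $\sum_\alpha|\sigma_\alpha|\delta_{x_\alpha}\rightharpoonup\pi$. Let $Z$ be the countable set of atoms of $\pi$. Then $\bar\nu^k=\nu^k[v]$ outside $Z$, and
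$$\mathbf Q(v)+\frac1C\sum_{k=1}^n\|\bar\nu^k-\nu^k[v]\|\le\liminf Q(v_m). \tag{16}$$

*Proof.* We have $|Dv|+\omega\,dx\le C\pi$. Also $v_m(x_m)\to v(x)$ whenever $x_m\to x\notin Z$. Let $J=(a,b)$ with $a,b\notin Z$, and put $\bar u=v(a)$. Summing the jumps in $J$ and passing to the limit gives
$$l_k(\bar u)\cdot\Big(v(b)-v(a)-Df(\bar u)^{-1}\int_Jg(x,\bar u)\,dx\Big)=\bar\nu^k(J)+O(\pi(J)^2).$$
By (4), the same identity holds with $\nu^k[v]$ in place of $\bar\nu^k$. Differentiation with respect to $\pi$ shows that the two measures agree outside $Z$.

Let $\mathsf q_m$ be the measure on $\mathbb R^2$ that places each term of $Q(v_m)$ at the corresponding point $(x_\alpha,x_\beta)$. Along a subsequence realizing the lower limit in (16), assume $\mathsf q_m\rightharpoonup\mathsf q$.

The $k$-wave in the homogeneous Riemann problem $(v_m(a),v_m(b))$ has size
$$\nu_m^k(J)+O\Big(\mathsf q_m(J^2)+\int_J\omega\Big)+o(1).$$
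To see this, add the fronts in $J$ one at a time from the left. Let $r$ be the current discrepancy between the Riemann wave sizes and the sums of the front sizes. A zero-wave or non-physical front increases $r$ by at most $C|\sigma_\alpha|$. By Glimm's interaction estimate [G], a physical front increases it by at most $C|\sigma_\alpha|(r+r')$, where $r'$ is the strength of the previous fronts approaching it. The discrete Gronwall inequality gives the claim.

Letting $m\to\infty$ and then $J\downarrow\{x\}$, we obtain
$$|(\bar\nu^k-\nu^k[v])(\{x\})|\le C\mathsf q(\{(x,x)\}).$$
Thus the sum of norms in (16) is at most $C\mathsf q(\mathrm{diag})$.

Off the diagonal, $\mathsf q$ has mass at least the expression (5) evaluated on $\bar\nu$. This is because weak limits of positive and negative parts dominate $\bar\nu^{k\pm}$. Expression (5) is $C\delta$-Lipschitz in the wave measures. Hence
$$\liminf Q(v_m)\ge\mathbf Q(v)+(1-C\delta)\,\mathsf q(\mathrm{diag}),$$
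which proves (16). ∎

## 4. The excess over Oleinik's bound

In this section and the next, fix an approximate solution on $[0,T]$. For a family $i$ define
$$A(\tau,x)=\sum_{k_\beta>i,\ x_\beta<x}|\sigma_\beta|+\sum_{k_\beta<i,\ x_\beta>x}|\sigma_\beta|,\qquad W=e^{-\kappa A}.$$
We choose $\kappa$ large, and then $\delta_0$ so small that $\frac12\le W\le1$. The weight $W$ is continuous across $i$-fronts.

**Lemma 8.** Let the $i$-th field be GN. Between interactions, let $\alpha,\dots,\beta$ be a block of consecutive fronts with
$$\dot x_\alpha\le\lambda_i(u(x_\alpha-))+3\varepsilon,\qquad\dot x_\beta\ge\lambda_i(u(x_\beta+))-3\varepsilon. \tag{17}$$
Then, summing over the block,
$$\frac d{d\tau}\int_{x_\alpha}^{x_\beta}W\,dx\ge\sum_{k_\gamma=i}W(x_\gamma)\sigma_\gamma+\frac{c\kappa}4\sum_{k_\gamma\ne i}|\sigma_\gamma|-6\varepsilon. \tag{18}$$

*Proof.* The derivative equals
$$W(x_\beta+)\dot x_\beta-W(x_\alpha-)\dot x_\alpha-\sum_\gamma[W]_\gamma\dot x_\gamma\ \ge\ \sum_\gamma\big([W\lambda_i]_\gamma-\dot x_\gamma[W]_\gamma\big)-6\varepsilon.$$
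An $i$-front contributes $W\sigma_\gamma$. For any other front, $[W]$ and $\lambda_i^--\dot x_\gamma$ have the same sign. Its contribution is therefore
$$[W](\lambda_i^--\dot x_\gamma)+W^+[\lambda_i]\ge(c\kappa/2-C)|\sigma_\gamma|\ge c\kappa|\sigma_\gamma|/4.\qquad∎$$

For a signed Radon measure $e$, let $E_N(e)\ge0$ be the supremum of $e(J)$ over unions $J$ of at most $N$ bounded intervals. Points and the empty set are allowed. The functional $E_N$ is subadditive. If $\rho\ge0$ is bounded and monotone, then
$$E_N(\rho e)\le(\sup\rho)\,E_N(e). \tag{19}$$
Indeed, $\int_J\rho\,de=\int_0^{\sup\rho}e(J\cap\{\rho>r\})\,dr$, and each set $J\cap\{\rho>r\}$ is admissible.

**Proposition 9.** If the $i$-th field is GN, then
$$E_N(T\nu_T^i-dx)\le C\sum\tau I+CN\varepsilon T,$$
where $\tau<T$ denotes the time of the interaction.

*Proof.* Set $e_\tau=W(\tau,\cdot)(\tau\nu_\tau^i-dx)$ and $E(\tau)=E_N(e_\tau)$. Then $E(0+)=0$.

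*Between interactions.* The positive part of $e_\tau$ is carried by the $i$-rarefaction fronts. So it suffices to use disjoint closed intervals whose endpoints are such fronts. These intervals satisfy (17), and (18) gives
$$\frac d{d\tau}e_\tau([x_\alpha,x_\beta])\le6\varepsilon.$$
Thus $E$ is a maximum of finitely many affine functions with slopes at most $6N\varepsilon$.

*At an interaction $(\tau,x_*)$.* Let $e_{\tau\pm}$ be the one-sided weak limits. We have $E_N(e_{\tau-})\le E(\tau-)$, since endpoints can be moved slightly to avoid atoms.

We also have $E(\tau+)\le E_N(e_{\tau+})$. Indeed, if an endpoint of a maximizing set is an outgoing rarefaction front, then all outgoing $i$-fronts are positive. Including all of them in the limit can only increase the value.

The ratio $\rho=W(\tau+)/W(\tau-)$ is constant on each side of $x_*$. Taken left-continuous, it is monotone, and $\sup\rho\le\exp(\kappa\sum_k|\Delta V_k|)$. We claim that
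$$e_{\tau+}=\rho\,e_{\tau-}+O(\tau I)\,\delta_{x_*}. \tag{20}$$
Only the mass at $x_*$ needs checking. There are three cases.

* If no $i$-front comes in, the outgoing $i$-fronts have total size $O(I)$.
* If an $i$-front $\sigma$ meets a front $\sigma'$ of another class, then $\rho=1+O(I)$. The weight on the $i$-front changes by $O(|\sigma'|)$, and its size changes by $O(I)$. Here $I=|\sigma\sigma'|$.
* If two $i$-fronts meet, then $\rho=1+O(I)$. Both their weight and their total size change by $O(I)$.

This proves (20). By (19),
$$E(\tau+)\le e^{\kappa\sum_k|\Delta V_k|}E(\tau-)+C\tau I.$$
By (15), the product of all the exponential factors is at most $2$. Hence $E(T)\le C\sum\tau I+CN\varepsilon T$.

Finally, $1/W$ is the product of two positive monotone functions bounded by $2$. Two applications of (19) remove the weight. ∎

The weight multiplies both $\tau\nu^i$ and $dx$, which is why the leading constant remains exactly $1$.

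## 5. The time moment of the interactions

Let $D$ be either the strip $[0,T]\times\mathbb R$, or a trapezoid based on $\tau=0$ that no front can enter through its sides. Let $\mu_1$ be the measure $\sum|\sigma_\alpha|\delta_{x_\alpha}$ over the moving fronts in $D$ at time $0+$. Let $\mu_2$ be the same measure with the zero-waves included.

**Lemma 10.** Let $x_0\in\mathbb R$ and $\ell\ge\varepsilon T$, and put $S_j=\int(1+|x-x_0|/\ell)\,d\mu_j$. If $S_2$ is smaller than a constant depending only on the system, then
$$\sum_D\tau I\le C\ell S_1S_2,\qquad\sum_{\alpha}|\sigma_\alpha|\,|x_\alpha(T)-x_0-T\Lambda_\alpha|\le C\ell S_1. \tag{21}$$
The second sum runs over the moving fronts in $D$ at time $T$.

*Proof.* Define
$$y_\alpha=x_\alpha-x_0-\tau\Lambda_\alpha,\qquad\hat\sigma_\alpha=|\sigma_\alpha|\Big(1+\frac{|y_\alpha|+2\varepsilon(T-\tau)}\ell\Big).$$
By (F1), the weights $\hat\sigma_\alpha$ do not increase between interactions.

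At an interaction $(\tau,x_*)$ we have $|y-y'|=\tau|\Lambda-\Lambda'|$. Lemma 5 therefore gives
$$\tau I\le C|\sigma\sigma'|(|y|+|y'|+\ell).$$
Since $|x_*-x_0|\le|y|+C\tau$, it follows that
$$I\,(\ell+\tau+|x_*-x_0|)\le C\ell\,\hat\sigma\hat\sigma'. \tag{22}$$

By (14) and Lemma 5, the sum of $\sigma_\alpha y_\alpha$ within each class changes by $O(I)(\tau+|x_*-x_0|)$. For a class with at most one outgoing front, the triangle inequality and (22) give
$$\sum_{\rm out}\hat\sigma_\alpha\le\sum_{\rm in}\hat\sigma_\alpha+C\hat\sigma\hat\sigma'. \tag{23}$$
A fan has total size $O(I)$, and its fronts satisfy $|y_\alpha|\le|x_*-x_0|+C\tau$. So (23) holds for fans too.

Let $\hat V$ be the total weight of the moving fronts in $D$. Let $\hat Q=\sum\hat\sigma_\alpha\hat\sigma_\beta$ over pairs in $D$ with $x_\alpha<x_\beta$ and $k_\alpha\ge k_\beta$, not both zero-waves. Initially $\hat V\le3S_1$ and $\hat Q\le9S_1S_2$. The zero-waves always have total weight at most $3S_2$. Neither functional increases between interactions, including when fronts leave $D$.

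At an interaction the incoming pair disappears from $\hat Q$. Outgoing fronts form pairs with each other only within fans. Hence (23) gives
$$\Delta\hat V\le C\hat\sigma\hat\sigma',\qquad\Delta\hat Q\le-\hat\sigma\hat\sigma'+C\hat\sigma\hat\sigma'(\hat V+S_2)+C(\hat\sigma\hat\sigma')^2.$$
As long as $\hat V+S_2$ is small, $\Delta\hat Q\le-\hat\sigma\hat\sigma'/2$ and $\hat V+2C\hat Q$ does not increase. By induction over the interactions, this smallness persists. Thus
$$\hat V\le CS_1,\qquad\sum_D\hat\sigma\hat\sigma'\le18S_1S_2.$$
Together with (22), these bounds prove (21). ∎

**Proposition 11.** With $M_T$ evaluated on the initial configuration,
$$\sum\tau I\le CM_T+C\varepsilon T.$$

*Proof.* Put $L=\hat\lambda+1$, and cover the strip by the trapezoids
$$D_j=\{0\le\tau\le T,\ |x-jLT|\le L(2T-\tau)\},\qquad j\in\mathbb Z.$$
Fix one of them. Let $m_1,m_2$ be the masses of $\mu_1,\mu_2$, and put $G_j=\iint|x-y|\,d\mu_1\,d\mu_2$. If $m_1=0$, there are no interactions in $D_j$.

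Otherwise choose $x_0$ to minimize $\int|y-x_0|\,d\mu_2$. Averaging over $\mu_1$, and then using the triangle inequality, gives
$$\int|y-x_0|\,d\mu_2\le\frac{G_j}{m_1},\qquad\int|x-x_0|\,d\mu_1\le\frac{2G_j}{m_2}.$$
Take $\ell=G_j/(m_1m_2)+\varepsilon T$. Then $S_1\le3m_1$ and $S_2\le2m_2\le C\delta$. Lemma 10 gives
$$\sum_{D_j}\tau I\le C(G_j+\varepsilon Tm_1m_2).$$
Each point lies in at most five bases. On each base, $|x-y|\le4L\min\{T,|x-y|\}$. Summing over $j$ finishes the proof. ∎

## 6. Proof of Theorem 1

By the semigroup property, after reducing $\delta_0$, it suffices to treat $s=0$. Start approximate solutions $u_m$ from the data of Lemma 6, and apply Lemma 7 to $u_m(t)$. Along a further subsequence, let $\Sigma=\lim\sum_{\tau<t}\tau I$.

Proposition 9 gives $t\bar\nu^i(J)\le|J|+C\Sigma$ for finite unions of bounded intervals with endpoints outside $Z$. By regularity of Radon measures, this holds for all bounded Borel sets. Restricting to a positive set for $\bar\nu^i$, we obtain
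$$t\bar\nu^{i+}(J)\le|J|+C\Sigma\quad\text{for every Borel set }J. \tag{24}$$

By (15) and Lemmas 6 and 7,
$$\frac\Sigma{2t}+\frac1C\sum_k\|\bar\nu^k-\nu_t^k\|\le\mathbf Q(u_0)-\mathbf Q(u(t)).$$
This proves the monotonicity of $\mathbf Q$ and, with (24), estimate (6). Combined with (14) and (15), it also gives
$$\mathbf V(u(t))\le\mathbf V(u_0)+C\mathbf Q(u_0)\le C\mathbf V(u_0).$$

Proposition 11 and Lemma 6 give $\Sigma\le C\mathbf M_t(u_0)$. Suppose first that $\mathbf Q(u(\cdot))$ is continuous at $t$. Letting $s\uparrow t$ in (6) shows that $\nu_t^{i+}$ has no atoms. Hence $\nu_t^{i+}\le\bar\nu^{i+}$ by Lemma 7, and (24) proves (7).

For any other $t$, choose continuity times $t_m\downarrow t$. Lemma 6 provides configurations $v_m$ with $v_m-u(t_m)\to0$ in $L^1_{\rm loc}$, with $\nu_m^k-\nu_{t_m}^k\rightharpoonup0$, and with
$$Q(v_m)\le\mathbf Q(u(t_m))+1/m\le\mathbf Q(u(t))+1/m.$$
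Then (16) forces $\nu_{t_m}^k\rightharpoonup\nu_t^k$ along a subsequence. Estimate (7) passes to the limit for open $J$ by lower semicontinuity. It extends to Borel sets by outer regularity.

Finally, $|x-y|\le|x|+|y|$ gives $\mathbf M_t(u_0)\le C\delta\mathfrak m$, and hence (8). ∎

## 7. Proof of Theorem 2

Again take $s=0$, and let $u$ first denote an approximate solution on $[0,T]$. Let $\tilde U$ be piecewise constant, with $\tilde U(-\infty)=U(-\infty)$ and with jumps given by $\Phi_j$ at the zero-waves. This is an Euler scheme for $f(U)'=g(x,U)$. On a cell with zero-wave size $\sigma$, its local error is $O(\sigma^2)$ and its amplification factor is $1+O(\sigma)$. Therefore $\tilde U\to U$ uniformly as $\varepsilon,h\to0$.

Fix any family $i$, and set
$$z=u-\tilde U,\qquad w=l_i(\tilde U)\cdot z,\qquad\zeta=\sup_{\tau\le T}\|z(\tau)\|_\infty,\qquad\eta=\delta\zeta+\varepsilon.$$

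**Step 1: corrected amplitudes.** Across a physical $k$-front, $|\sigma|\le C\zeta$ and $[w]=\sigma(\delta_{ik}+O(\zeta))$. Across a zero-wave, $[w]=O(\zeta\sigma)$. Across a non-physical front, $[w]=O(\sigma)$.

Define $B$ as $A$ was defined, replacing $|\sigma_\beta|$ by $K|\sigma_\beta|$ for non-physical fronts and by $K\zeta|\sigma_\beta|$ for the others. Then $0\le B\le C\eta$. Put $\overline w=w+B$ and $\underline w=w-B$. For a large constant $K$, the jumps have the following signs:
$$\begin{cases}[\overline w]\le0\le[\underline w]&\text{at fronts of class}<i,\\ [\underline w]\le0\le[\overline w]&\text{at fronts of class}>i,\\ [\overline w]=[\underline w]\text{ has the sign of }\sigma&\text{at $i$-fronts}.\end{cases} \tag{25}$$

At an interaction, $B$ increases away from the interaction point by at most
$$\chi=C\zeta I+K(\Delta V_{n+1})^+.$$
We claim that $\sum\chi\le C\eta$.

Let $Y=\sum(\Delta V_{n+1})^+$. Let $X$ be the sum of $I$ over interactions with an incoming non-physical front. Only those interactions can decrease $V_{n+1}$, so $Y\le\varepsilon+CX$.

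Now consider the part of $Q$ that involves non-physical fronts. It is initially zero and loses the term $I$ at each interaction counted in $X$. At any interaction it gains at most $C\varepsilon I+C\delta(\Delta V_{n+1})^+$. Hence $X\le C\varepsilon+C\delta Y$. It follows that $Y\le C\varepsilon$, and (15) proves the claim.

**Step 2: the sup norm.** Call the intervals between consecutive fronts *cells*. Between interactions, the values of $\overline w$ and $\underline w$ on each cell are constant.

Read the outgoing fronts of an interaction from left to right. By (25), $\overline w$ is first nonincreasing and then nondecreasing. Its values on the new cells are therefore at most its larger value on the two adjacent old cells. The analogous statement holds for the minimum of $\underline w$. Both statements also apply to the initial Riemann problems.

Consequently $\|w(\tau)\|_\infty\le C\|z(0)\|_\infty+C\eta$. This holds for every family. Absorbing the term $C\delta\zeta$ gives
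$$\zeta\le C\|z(0)\|_\infty+C\varepsilon. \tag{26}$$

**Step 3: two points.** Let the $i$-th field be GN. Put $\widetilde W=W\exp(K'\sum_{\tau'<\tau}I)$, with $K'$ so large that $\widetilde W$ does not decrease at interactions. Then $\theta\le\widetilde W\le1+C\delta$ for some $\theta=1-C\delta$. Define
$$G(\tau)=\sup_{a\le b}\Big\{\theta\tau\big(\overline w(b)-\underline w(a)\big)-\int_a^b\widetilde W\,dx\Big\}\ge0,$$
where $a,b$ do not lie on fronts. Clearly $G(0+)=0$.

Between interactions, $G$ is a maximum of finitely many affine functions, indexed by the cells containing $a$ and $b$. If the cells coincide, the slope is $2\theta B\le C\eta$.

Otherwise let $\alpha,\dots,\beta$ be the fronts between them. We may assume $[\underline w]_\alpha>0$ and $[\overline w]_\beta>0$, because otherwise dropping an end front does not decrease the function. By (25), condition (17) then holds. We may also assume that $H:=\overline w(b)-\underline w(a)$ is nonnegative.

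By Step 1, the sizes of the $i$-fronts in the block sum to $H+O(\eta)$. On the block, $|W-W(a)|\le\kappa\sum_{k_\gamma\ne i}|\sigma_\gamma|$. Since $\delta$ is small, the second term in (18) absorbs the error made by replacing $W(x_\gamma)$ with $W(a)$. Thus
$$\frac d{d\tau}\int_{x_\alpha}^{x_\beta}\widetilde W\,dx\ge\widetilde W(a)H-C\eta\ge\theta H-C\eta.$$
So $\dot G\le C\eta$ between interactions.

At an interaction the new cells have zero length. We show that $a$ and $b$ can be moved from new cells to adjacent old cells, keeping $a\le b$, without decreasing $\overline w(b)-\underline w(a)$. If only one point lies in a new cell, this follows from Step 2. If both do, use (25) as follows.

* If all outgoing fronts to the left of $b$ have class $<i$, move both points left.
* If all outgoing fronts to the right of $a$ have class $>i$, move both points right.
* Otherwise move $a$ left and $b$ right. Then $a$ crosses only classes $\le i$, and $b$ only classes $\ge i$. Any $i$-front crossed belongs to a rarefaction fan.

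Hence $G(\tau+)\le G(\tau-)+2\tau\chi$, and so $G(T)\le C\eta T$. Using $|w|\le C\zeta$ to absorb the factors $1+O(\delta)$, we obtain
$$w(T,b)-w(T,a)\le\frac{b-a}T+C\eta. \tag{27}$$

**Step 4: the limit.** The function $U$ is uniformly continuous and has limits at $\pm\infty$. The sampled data of Lemma 6 therefore satisfy
$$\limsup\|z_m(0)\|_\infty\le\|u_0-U\|_\infty.$$
Passing to the limit almost everywhere in (26) and (27) proves (9) and (10). ∎

## 8. Proof of Theorem 3

**The sup norm.** Write $\zeta(t)=\|u(t)-U\|_\infty$. For $H>0$, let $\Pi_H$ be the projection onto the ball of radius $H$ in $\mathbb R^n$. Put
$$v_0=U+\Pi_H(u_0-U),\qquad N_H=\|u_0-v_0\|_{L^1}\le H^{1-q}\|u_0-U\|_{L^q}^q.$$
Since $\Pi_H$ is 1-Lipschitz, $v_0$ is again a small BV function. By (9) and (F3),
$$\|P_tv_0-U\|_\infty\le CH,\qquad\|u(t)-P_tv_0\|_{L^1}\le CN_H.$$
So the mean of $|w_i(t)|$ over any interval of length $r$ is at most $C(H+N_H/r)$.

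Apply (10) with $s=t/2$. Averaging over $x\in(y-r,y)$ bounds $w_i(t,y)$ from above. Averaging over $y\in(x,x+r)$ bounds $w_i(t,x)$ from below. As all fields are GN,
$$\zeta(t)\le C(H+N_H/r+r/t)+C\delta\,\zeta(t/2).$$
Optimize in $r$ and take $C\delta\le\frac12$. The inequality can be iterated, because $\zeta$ is bounded and $\sum_j2^{-j}2^{j/2}<\infty$. This gives
$$\zeta(t)\le C\big(H+\sqrt{N_H/t}\big).$$
The choice $H^{q+1}=\|u_0-U\|_{L^q}^q/t$ proves (11).

**The total variation.** We have $|D(u_0-U)|\le C(|\nu_0|+\omega\,dx)$. Integrating from $\pm\infty$ gives $\|u_0-U\|_{L^1}\le C\mathfrak m$. Estimate (12) is immediate if $\mathfrak m=0$ or $t\le\mathfrak m$. So assume $\gamma:=\sqrt{\mathfrak m/t}\in(0,1)$. By (11), $\zeta(t)\le C\gamma$.

Apply Lemma 10 to the approximations of Section 6, on the whole strip, with $T=t$, $x_0=0$ and $\ell=\mathfrak m/\delta$. Lemma 6 gives $S_2\le C\delta$ for large $m$. Thus
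$$\sum_{k_\alpha=i}|\sigma_\alpha||x_\alpha-t\Lambda_\alpha|\le C\mathfrak m.$$
If the positions of a sequence of $i$-fronts converge to $x\notin Z$, their nominal speeds converge to $\lambda_i(u(t,x))$. Fatou's lemma for weakly convergent measures and Lemma 7 therefore give
$$\int_{\mathbb R\setminus Z}|x-t\lambda_i(u(t,x))|\,d\nu_t^{i+}\le C\mathfrak m. \tag{28}$$

Suppose $\lambda_i\ge c$; the case $\lambda_i\le-c$ is symmetric. For $x\le ct/2$, the integrand in (28) is at least $ct/2$. For $x>ct/2$ we have $|U(x)-U(+\infty)|\le C\mathfrak m/t$, and hence
$$|\lambda_i(u(t,x))-\lambda_i(U(+\infty))|\le C\gamma.$$
So the integrand is at least $c\gamma t/2$ outside an interval $J$ of length $C\gamma t$. Apply (8) on $J\cup Z$ and (28) on its complement. This gives $\nu_t^{i+}(\mathbb R)\le C\gamma$.

By (4) and the equation for $U$,
$$|Dw_i(t)-\nu_t^i|\le C\zeta(t)\,(|\nu_t|+\omega\,dx).$$
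Hence the positive variation of $w_i(t)$ is at most $C\gamma$. Since $|w_i|\le C\gamma$, its total variation is also at most $C\gamma$. The identity $u-U=\sum_iw_ir_i(U)$ now proves (12). ∎

## 9. Proof of Theorem 4

Following the idea of [BiC], we estimate negative waves from their future. We run the proof of Proposition 9 backward from time $t$, with the shocks truncated.

Fix $\eta>\varepsilon$. For $i$-fronts put $\tilde\sigma=\max\{\sigma,-\eta\}$, and let $\tilde\nu=\sum\tilde\sigma_\alpha\delta_{x_\alpha}$. Let $\tilde V^\pm=\sum\tilde\sigma_\alpha^\pm$. By (14) and the subadditivity of $r\mapsto\min\{r,\eta\}$, we have $\Delta\tilde V^\pm\le CI$. For large $K$, the function $\tilde F=\tilde V^++\tilde V^-+KQ$ therefore satisfies
$$0\le\tilde F\le C\delta,\qquad|\Delta\tilde V^+|+|\Delta\tilde V^-|+I\le-\Delta\tilde F. \tag{29}$$
Set
$$e_\tau=-W^{-1}\big((t-\tau)\tilde\nu_\tau+dx\big),\qquad E(\tau)=E_N(e_\tau).$$
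Then $E(t)=0$.

*Between interactions.* Maximizing intervals may be taken to end at $i$-shocks. Repeat the computation of Lemma 8 with $W^{-1}$, summing only over interior fronts and using Lax's inequalities at the two ends. Fronts of other classes now contribute with the opposite sign, so
$$\frac d{d\tau}\int_{x_\alpha}^{x_\beta}W^{-1}dx\le\sum_{\alpha<\gamma<\beta,\ k_\gamma=i}W^{-1}\sigma_\gamma+C\varepsilon.$$
Since $\sigma\le\tilde\sigma$ and the end fronts have $|\tilde\sigma|\le\eta$, we get $\dot E\ge-CN\eta$.

*At an interaction.* We have $E_N(e_{\tau+})\le E(\tau+)$, by moving endpoints off atoms. We also have
$$E(\tau-)\le E_N(e_{\tau-})+C(t-\tau)|\Delta\tilde F|.$$
Indeed, a loss occurs only if a maximizing set contains an incoming $i$-shock but omits an incoming $i$-rarefaction. In the limit we may keep both fronts or drop both. The smaller loss is controlled by the cancelled strength, which is at most $|\Delta\tilde V^+|+CI$.

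The three cases used for (20), together with (29), give
$$e_{\tau-}=\rho\,e_{\tau+}+O\big((t-\tau)|\Delta\tilde F|\big)\delta_{x_*},$$
with the same $\rho$ as before. Iterating backward and removing the weight by (19), we obtain
$$-\tilde\nu_s(J)\le\frac{|J|}{t-s}+C\big(\tilde F(s)-\tilde F(t)\big)+CN\eta \tag{30}$$
for every union $J$ of $N$ bounded intervals.

*The limit.* Fix one approximating sequence $u_m\to u$. By Helly's theorem, we may let $m\to\infty$ and then $\eta\to0$ along subsequences so that $C\tilde F$ converges pointwise to a nonincreasing function $F$.

Given $s$, apply Lemma 7 to $u_m(s)$. Fronts of strength greater than $\eta$ accumulate only at the finitely many atoms of $\pi$ of mass at least $\eta$. So, for a finite union $J$ of compact intervals with endpoints outside $Z$, (30) gives
$$-\bar\nu^i(J)-\pi(J\cap Z)\le\frac{|J|}{t-s}+F(s)-F(t).$$
By regularity this holds for all bounded Borel sets. Restricting to a negative set for $\nu_s^i$ outside $Z$ proves (13).

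Finally, consider a positive time at which both $F$ and $\mathbf Q(u(\cdot))$ are continuous. Apply (6) and (13) to Lebesgue null sets, and let the other time tend to the given one. This excludes both a positive and a negative Cantor part. Only countably many times are left out. ∎
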